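\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bn}{\mathbf n}
\newcommand{\zero}{\mathsf 0}
\newcommand{\one}{\mathsf 1}
\newcommand{\lrho}{\underline\rho}
\newcommand{\urho}{\overline\rho}
\newcommand{\cor}{\operatorname{cor}}

\title[Escape rates under optimal mixing assumptions]{Escape rate and extremal index under optimal mixing assumptions}
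\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the localized escape rate of a $\phi$-mixing system equals the extremal index, with no assumption on the speed of mixing or on cluster sizes, under a condition on the holes that is necessary and sufficient. We then show that $\phi$-mixing cannot be traded for any prescribed speed of $\alpha$-, $\beta$- or maximal correlation mixing: the escape rates may all be infinite. Finally, a bound $\alpha(k)\le e^{-a(k)}$ forces positive escape rates if and only if $\sum_k1/a(k)<\infty$. Under exponential $\alpha$-mixing, the slowest possible decay of the survival probability is $\exp(-\Theta(t/\log t))$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a hole $U$ is cut into the phase space of a chaotic system, the measure of the points that avoid it up to time $t$ usually decays exponentially. The exponent is the escape rate. For small holes it is expected to be close to $\mu(U)$ times the extremal index, which measures the proportion of points of $U$ that do not come back quickly. In the presence of a spectral gap this follows from perturbation theory; see Keller and Liverani~\cite{KL}, Ferguson and Pollicott~\cite{FP}, and Bruin, Demers and Todd~\cite{BDT}.

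A probabilistic approach was developed by Haydn and Yang~\cite{HY} for holes shrinking to a point, and by Davis, Haydn and Yang~\cite{DHY} for holes shrinking to a null set. The main theorem of~\cite{DHY} assumes $\phi$-mixing with $\phi(k)=O(k^{-q})$ for some $q>1$, two polynomial bounds on the holes, and a moment condition on the clusters of returns. Under the same hypotheses, Shaabanian~\cite{Sh} treated the time scales $t\asymp\mu(U)^{-\gamma}$, for $\gamma$ above a threshold that depends on $q$ and on the holes. For a single cylinder, Abadi, Amorim and Gallo~\cite{AAG} approximate the entry time distribution without a rate for $\phi$. Their error bound eventually exceeds the main term, so it controls the escape rate only from below.

The authors of~\cite{DHY} remark that their mixing assumption may not be optimal, and they expect the result to fail for $\alpha$-mixing systems, on the evidence of polynomially mixing towers. In this paper we settle both points.

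First, $\phi$-mixing at any speed is enough. The cluster condition is not needed, and the conclusion holds on all time scales at once. We identify the exact condition on the holes, and show that the summability condition that implies it cannot be relaxed from exponents $q'>1$ to $q'=1$.

Second, no speed whatsoever suffices for the classical conditions weaker than $\phi$-mixing. We construct systems whose $\beta$-mixing and maximal correlation coefficients decay as fast as we please, with extremal index one and infinite escape rates.

Third, one inequality between the escape rate and the return probabilities does survive under $\alpha$-mixing, precisely when $\sum_k1/|\log\alpha(k)|$ is required to converge. Conditions of this kind go back to the work of de Bruijn and Erd\H os~\cite{dBE} on nearly subadditive sequences. Bryc and Dembo~\cite{BD} proved a large deviation principle under the slightly stronger condition $\alpha(k)\ll\exp(-k(\log k)^{1+\delta})$. The main work here is the converse, which requires very rapidly mixing processes with subexponentially unlikely long runs.

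\section{Statement of results}

Throughout, $(\bM,T,\mu)$ is a probability preserving system, $\mu$ is not a point mass, and $\cA$ is a finite or countable generating partition. The elements of $\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$ are the $n$-cylinders, and $\cF=\sigma(\bigcup_n\cA^n)$. A \emph{hole} is a set $U\in\cF$ of positive measure.

\begin{definition}
The measure $\mu$ is \emph{left}, respectively \emph{right}, \emph{$\phi$-mixing} if there is a sequence $\phi(k)\searrow0$ such that
\begin{equation}\label{e.cov}
|\mu(A\cap T^{-n-k}B)-\mu(A)\mu(B)|
\end{equation}
is at most $\phi(k)\mu(A)$, respectively $\phi(k)\mu(B)$, for all $n\ge1$, $k\ge0$, $A\in\sigma(\cA^n)$ and $B\in\cF$. We say \emph{$\phi$-mixing} if either property holds.

The supremum of~\eqref{e.cov} over $n,A,B$ is denoted by $\alpha(k)$. Half the sum of~\eqref{e.cov} over $A\in\cA^n$ and $B\in\cA^m$, maximized over $n,m$, is $\beta(k)$. The maximal correlation $\cor(k)$ is the supremum of the correlations between $\sigma(\cA^n)$-measurable and $T^{-n-k}\cF$-measurable functions in $L^2$.
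\end{definition}

One has $\alpha\le\beta\le\phi$ and $\alpha\le\cor\le2\sqrt\phi$; see~\cite{Br}. The condition $\cor(k)\to0$ is usually called $\rho$-mixing, but we reserve $\rho$ for escape rates.

Let $\tau_U=\min\{j\ge1:T^jx\in U\}$, let $\mu_U$ be the conditional measure on $U$, and put
$$
p_U(t)=\mu(\tau_U>t),\qquad \theta_U(t)=\mu_U(\tau_U>t),\qquad L_U(t)=\frac{-\log p_U(t)}{t\,\mu(U)}.
$$
The \emph{lower} and \emph{upper escape rates} $\lrho(U)$ and $\urho(U)$ are the lower and upper limits of $-\frac1t\log p_U(t)$ as $t\to\infty$. We write $\rho(U)$ when they agree. For nested holes $U_n$ with null intersection $\Lambda$, the \emph{localized escape rate} and the \emph{extremal index} are
$$
\rho(\Lambda,\{U_n\})=\lim_{n\to\infty}\frac{\lrho(U_n)}{\mu(U_n)}=\lim_{n\to\infty}\frac{\urho(U_n)}{\mu(U_n)},\qquad
\alpha_1=\lim_{K\to\infty}\lim_{n\to\infty}\theta_{U_n}(K),
$$
when the limits exist and, in the first case, coincide. Theorem~\ref{m.holes}(3) explains why we keep both rates.

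\subsection{Local escape rate and the extremal index}

Let $U^j$ be the union of the $j$-cylinders that meet $U$. In~\cite{DHY}, a nested sequence $U_n\in\sigma(\cA^{\kappa_n})$ with $\kappa_n\nearrow\infty$ is called a \emph{good neighborhood system} if
\begin{enumerate}[label=(G\arabic*)]
\item $\kappa_n\mu(U_n)^\varepsilon\to0$ for some $\varepsilon\in(0,1)$;
\item $\mu(U_n^j)\le\mu(U_n)+Cj^{-q'}$ for all $j<\kappa_n$, where $q'>1$.
\end{enumerate}
Let $\hat\alpha_\ell$ be the limit, as $n\to\infty$ and then $K\to\infty$, of the $\mu_{U_n}$-probability of at least $\ell-1$ returns by time $K$. Then \cite[Theorem A]{DHY} states that $\rho(\Lambda,\{U_n\})=\alpha_1$ for good neighborhood systems, provided that $\mu$ is right $\phi$-mixing with $\phi(k)=O(k^{-q})$, $q>1$, and that the $\hat\alpha_\ell$ exist and satisfy $\sum_\ell\ell\hat\alpha_\ell<\infty$. This last condition is automatic when $\alpha_1=1$.

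We work with a larger class of holes, which need not be unions of cylinders.

\begin{definition}
A nested sequence of holes $\{U_n\}$ is \emph{admissible} if there are $\kappa_n\to\infty$ and $V_n,W_n\in\sigma(\cA^{\kappa_n})$ with $V_n\subset U_n\subset W_n$ and
$$
\kappa_n\mu(U_n)\to0,\qquad\mu(W_n\setminus V_n)=o(\mu(U_n)).
$$
It has \emph{no intermediate returns} if
\begin{equation}\label{e.R}
\lim_{K\to\infty}\limsup_{n\to\infty}\mu_{U_n}(K<\tau_{U_n}\le2\kappa_n)=0.\tag{R}
\end{equation}
\end{definition}

For $U\in\sigma(\cA^\kappa)$ and $j<\kappa$, let $\tilde U^j$ be the union of the $j$-cylinders given by the last $j$ symbols of the $\kappa$-cylinders in $U$. Thus $U\subset T^{-(\kappa-j)}\tilde U^j$.

\begin{main}\label{m.main}
Let $\mu$ be $\phi$-mixing, at any speed, and let $\{U_n\}$ be admissible.
\begin{enumerate}
\item Both $\lrho(U_n)/\mu(U_n)$ and $\urho(U_n)/\mu(U_n)$ equal $\theta_{U_n}(2\kappa_n)+o(1)$.
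\item If $\alpha_1$ exists, the following are equivalent:
\begin{enumerate}
\item $\rho(\Lambda,\{U_n\})=\alpha_1$;
\item $L_{U_n}(t)\to\alpha_1$ as $\min\{n,t\}\to\infty$;
\item condition \eqref{e.R} holds.
\end{enumerate}
\item Condition \eqref{e.R} holds if $\mu$ is right $\phi$-mixing and
\begin{equation}\label{e.S}
\mu(U_n^j)\le C\mu(U_n)+b_j\quad\text{for all }j<\kappa_n,\qquad b_j\ge0,\quad\sum_jb_j<\infty.\tag{S}
\end{equation}
It also holds if $\mu$ is left $\phi$-mixing, $U_n\in\sigma(\cA^{\kappa_n})$, and \eqref{e.S} holds with $\tilde U_n^j$ in place of $U_n^j$.
\end{enumerate}
\end{main}

Good neighborhood systems are admissible and satisfy~\eqref{e.S}. So Theorem~\ref{m.main} contains \cite[Theorem A]{DHY}, and (b) removes the restriction on time scales in~\cite{Sh}. Mixing Gibbs--Markov systems are $\psi$-mixing~\cite{AD}, hence right $\phi$-mixing, and are covered as well.

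Write $A_n(x)$ for the $n$-cylinder containing $x$, and $\partial_jU$ for the union of the $j$-cylinders that meet both $U$ and its complement.

\begin{maincor}\label{m.cor}
\leavevmode
\begin{enumerate}
\item Let $\mu$ be $\phi$-mixing and let $U_n=A_n(x)$ have positive measure for all $n$. If $x$ is not periodic, then $\rho(\{x\},\{U_n\})=1$. If $x$ has least period $m$, then both ratios in Theorem~\ref{m.main}(1) equal $1-\mu(U_{n+m})/\mu(U_n)+o(1)$.
\item Let $\mu$ be right $\phi$-mixing and let $\{U_n\}$ be nested holes with $\mu(U_n)\to0$ and $\sum_j\sup_n\mu(\partial_jU_n)<\infty$. If $\alpha_1$ exists, then $\rho(\Lambda,\{U_n\})=\alpha_1$.
\end{enumerate}
\end{maincor}

\subsection{A uniform estimate for unions of cylinders}

Theorem~\ref{m.main} comes from an inequality for a single hole, with absolute constants. The quantity $\theta_U(K)$ in it is the one used by O'Brien~\cite{OB} to compute extremal indices.

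\begin{main}\label{m.unif}
Let $\mu$ be $\phi$-mixing, let $U\in\sigma(\cA^\kappa)$ be a hole and let $K\ge\kappa$. If $\epsilon=K\mu(U)+\phi(K-\kappa)\le\frac1{24}$, then
$$
|L_U(t)-\theta_U(K)|\le85\,\epsilon+\frac{2K}t\qquad\text{for all }t\ge1.
$$
In particular, $\lrho(U)/\mu(U)$ and $\urho(U)/\mu(U)$ are within $85\epsilon$ of $\theta_U(K)$.
\end{main}

Both terms of $\epsilon$ are of the right order; see Remark~\ref{r.order}.

\subsection{The hypotheses on the holes}

\begin{main}\label{m.holes}
There are nested sequences $U_n\in\sigma(\cA^{\kappa_n})$ with $\alpha_1=1$ of each of the following kinds.
\begin{enumerate}
\item For the fair coin measure: \emph{(G1)} holds, \emph{(G2)} holds with $q'=1$, and $\limsup_n\urho(U_n)/\mu(U_n)\le1/e$.
\item For the fair coin measure and any given $c>0$: \eqref{e.S} holds, $\kappa_n\mu(U_n)\le c$, and $\liminf_n\lrho(U_n)/\mu(U_n)>1$.
\item For a measure that is both left and right $\phi$-mixing with $\phi(k)=O(k^{-2})$: $\{U_n\}$ is a good neighborhood system, and $\lrho(U_n)<\urho(U_n)$ for every $n$.
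\end{enumerate}
\end{main}

By (3), the individual rates $\rho(U_n)$ need not exist under the hypotheses of \cite[Theorem A]{DHY}. That theorem should therefore also be read with upper and lower rates.

\subsection{Beyond $\phi$-mixing}

A counterexample could exploit intermediate returns, as in Theorem~\ref{m.holes}(1). To exclude this, we call $\{U_n\}$ \emph{cluster free} if $\theta_{U_n}(K_n)\to1$ whenever $K_n\mu(U_n)\to0$. Such a sequence has extremal index one for every choice of cut-off, and satisfies~\eqref{e.R} if it is admissible.

\begin{main}\label{m.infinite}
Let $(\epsilon_k)_{k\ge0}$ be any sequence of positive numbers. There is a shift invariant measure on a countable alphabet with $\beta(k)\le\epsilon_k$ and $\cor(k)\le\epsilon_k$ for all $k$, and a cluster free good neighborhood system $\{U_n\}$, such that each $\tau_{U_n}$ is essentially bounded. Thus $\alpha_1=1$, while $\rho(U_n)=\infty$ for all $n$.
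\end{main}

The opposite failure, an escape rate that is too small, has a sharp threshold.

\begin{main}\label{m.alpha}
Let $0<a(0)\le a(1)\le\cdots$ tend to infinity, and put $H(t)=\sum_{k\le t}1/a(k)$.
\begin{enumerate}
\item Suppose that $\alpha(k)\le e^{-a(k)}$ for all $k$. For every hole $U\in\sigma(\cA^\kappa)$ there is $c>0$ such that $p_U(t)\le\exp(-ct/H(t))$ for large $t$. If $H(\infty)<\infty$, then moreover
$$
\frac{\lrho(U_n)}{\mu(U_n)}\ge\theta_{U_n}(K_n)-o(1)
$$
whenever $U_n\in\sigma(\cA^{\kappa_n})$, $K_n\ge\kappa_n$, $K_n\mu(U_n)\to0$ and $\alpha(K_n-\kappa_n)=o(\mu(U_n))$.
\item If $\inf_{k\ge1}a(k)/k>0$, there is a shift invariant measure on two symbols with $\beta(k)\le e^{-a(k)}$ for all $k$, such that the cylinder $U=[1]$ has positive measure and $p_U(t)\ge\exp(-Ct/H(t))$ for large $t$.
\item If $H(\infty)=\infty$, there is a shift invariant measure on four symbols with $\beta(k)\le e^{-a(k)}$ for all $k$, and a cluster free good neighborhood system, such that $\rho(U_n)=0$ for all $n$.
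\end{enumerate}
\end{main}

\begin{remark}
Take $a(k)=k+1$ in (2). We obtain a stationary, exponentially $\beta$-mixing $0$--$1$ sequence with positive mean and
$$
\PP(X_1+\dots+X_t=0)\ge\exp(-Ct/\log t).
$$
For bounded, exponentially $\alpha$-mixing sequences, the Bernstein inequality of Merlev\`ede, Peligrad and Rio~\cite{MPR} bounds the probability of a deviation of order $t$ by $\exp(-ct/(\log t\log\log t))$. The example shows that the factor $\log t$ cannot be removed.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{s.prel} collects notation and quoted results. Theorem~\ref{m.unif} is proved in Section~\ref{s.cyl}, and Theorem~\ref{m.main} and Corollary~\ref{m.cor} in Section~\ref{s.approx}. Sections~\ref{s.inf} and~\ref{s.alpha} contain the proofs of Theorems~\ref{m.infinite} and~\ref{m.alpha}. The examples of Theorem~\ref{m.holes} are in Section~\ref{s.ex}.

\section{Preliminaries}\label{s.prel}

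\subsection{Entry and return times}
When the hole is fixed we drop it from the notation, write $u=\mu(U)$, and set $p(t)=1$ for $t\le0$. Since $\{\tau_U>t+1\}=T^{-1}(U^c\cap\{\tau_U>t\})$, we have the standard identity
\begin{equation}\label{e.kac}
p(t)-p(t+1)=u\,\theta(t),\qquad t\ge0.
\end{equation}
In particular $0\le p(t)-p(t+s)\le su$.

Let $(I_j)_{j\in\ZZ}$ be the two-sided stationary extension of the process $1_U\circ T^j$. We call $j$ a \emph{visit} if $I_j=1$. If $U\in\sigma(\cA^\kappa)$, $K\ge\kappa$ and $\mu$ is left $\phi$-mixing, then
\begin{equation}\label{e.mix}
|\PP(E\cap F)-\PP(E)\PP(F)|\le\phi(K-\kappa)\PP(E)
\end{equation}
for $E\in\sigma(I_j:j\le i)$ and $F\in\sigma(I_j:j\ge i+K)$. If $\mu$ is right $\phi$-mixing, the reversed process $(I_{-j})$ satisfies~\eqref{e.mix}. Reversal does not change $p$, and by~\eqref{e.kac} it does not change $\theta$. So for statements about $p$ and $\theta$ we may assume~\eqref{e.mix} in both cases.

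\subsection{Stationary processes}
We identify a stationary process $(X_i)_{i\in\ZZ}$ with the one-sided shift carrying its law, partitioned by the first symbol. The coefficients with index $k$ then compare $(X_i)_{i\le0}$ with $(X_i)_{i>k}$. We write $\|\cdot\|$ for the total variation norm, so that probability measures have norm $1$. A joint law that is within $\delta$ of some product of probability measures is within $3\delta$ of the product of its own marginals.

For a countable family of independent processes, the coefficients $\beta(k)$ and $\phi(k)$ of the joint process are at most the sums of the individual ones. Its maximal correlation is the supremum of the individual ones, by the Cs\'aki--Fischer theorem. See \cite[Section 5]{Br}.

Holroyd and Liggett \cite[Corollary 6]{HL} proved that every non-lattice shift of finite type carries a stationary finitely dependent process. Here non-lattice means that the possible recurrence times of some allowed word have greatest common divisor one. We need the following case.

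\begin{theorem}[\cite{HL}]\label{t.HL}
For every $g\ge2$ there are $k_0$ and a stationary random set $\omega\subset\ZZ$, unbounded in both directions, whose consecutive points are at distance $g$ or $g+1$, such that $\omega\cap(-\infty,0]$ and $\omega\cap(k_0,\infty)$ are independent.
\end{theorem}

\section{Escape rate for unions of cylinders}\label{s.cyl}

Fix a hole $U\in\sigma(\cA^\kappa)$ and $K\ge\kappa$, and write $\theta=\theta(K)$.

\subsection{Times up to the Kac scale}
The first lemma follows the method used for single cylinders in~\cite{AV,AAG}.

\begin{lemma}\label{l.short}
Let $\epsilon=Ku+\gamma$, where either $\mu$ is $\phi$-mixing and $\gamma=\phi(K-\kappa)$, or $\gamma=\alpha(K-\kappa)/u$. Then
\begin{align}
|\theta(t)-\theta p(t)|&\le3\epsilon&&(t\ge K),\label{e.ret}\\
|p(t)-e^{-\theta ut}|&\le Ku+\tfrac72\epsilon ut&&(t\ge0).\label{e.ent}
\end{align}
\end{lemma}

\begin{proof}
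In both cases the left side of~\eqref{e.mix} is at most $\gamma u$ when $E\subset\{I_0=1\}$. Hence, given $I_0=1$, the probability of a visit in $(K,2K]$ is at most $\epsilon$. For $K\le t\le2K$, both $\theta(t)$ and $\theta p(t)$ therefore lie in $[\theta-2\epsilon,\theta]$.

For $t>2K$, let $E=\{I_0=1,\ I_1=\dots=I_K=0\}$ and let $F$ be the event of no visit in $(2K,t]$. Then $\PP(E\cap F)/u$ is within $\epsilon$ of $\theta(t)$ and within $\gamma$ of $\theta p(t-2K)$. Since $p(t-2K)-p(t)\le2Ku$, we get~\eqref{e.ret}.

By~\eqref{e.kac}, $p(t+1)=(1-\theta u)p(t)-ue_t$ with $e_t=\theta(t)-\theta p(t)$. We have $|e_t|\le1$ for $t<K$ and $|e_t|\le3\epsilon$ afterwards. Thus $|p(t)-(1-\theta u)^t|\le Ku+3\epsilon ut$. Finally $|(1-\theta u)^t-e^{-\theta ut}|\le tu^2/2\le\epsilon ut/2$.
\end{proof}

\subsection{The block argument}
The factorization lemma in \cite{HY,DHY} has an error proportional to the survival probability at an earlier time. We make the error proportional to $p(t)$ itself, by an induction of the kind used for the Lov\'asz local lemma~\cite{EL}. This gives upper and lower bounds together.

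\begin{lemma}\label{l.mult}
Let $\mu$ be $\phi$-mixing and $\epsilon=Ku+\phi(K-\kappa)\le\frac14$. Then $p(t)>0$ and
$$
|p(t+s)-p(t)p(s)|\le6\epsilon\,p(t)\qquad\text{for all }s,t\ge0.
$$
\end{lemma}

\begin{proof}
We claim that $p(t)\ge(1-2\epsilon)p(t-K)$ for every integer $t$. For $t\le K$ this follows from $p(t)\ge1-Ku$. For $t>K$, by~\eqref{e.mix} and induction,
\begin{align*}
p(t-K)-p(t)&\le\PP\big(\text{no visit in }[1,t-2K],\text{ a visit in }(t-K,t]\big)\\
&\le\epsilon\,p(t-2K)\le2\epsilon\,p(t-K).
\end{align*}
This proves the claim. It follows that $p(t-K)\le2p(t)$ and $d:=p(t-K)-p(t)\le4\epsilon p(t)$.

Let $G$ be the event of no visit in $[1,t-K]\cup(t,t+s]$. By~\eqref{e.mix}, $\PP(G)$ is within $2\epsilon p(t)$ of $p(t-K)p(s)$. The two numbers $\PP(G)-p(t+s)$ and $p(t-K)p(s)-p(t)p(s)$ both lie in $[0,d]$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.unif}]
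Take $s=\lfloor1/(2u)\rfloor\ge1/(3u)$. For $r\le s$, both $p(r)$ and $e^{-\theta ur}$ are at least $\frac12$, so~\eqref{e.ent} gives
$$
|\log p(r)+\theta ur|\le2Ku+7\epsilon ur.
$$
By Lemma~\ref{l.mult}, the ratio $p(t+s)/(p(t)p(s))$ is within $12\epsilon\le\frac12$ of $1$. Its logarithm is therefore at most $24\epsilon$ in absolute value. Write $t=js+r$ with $0\le r<s$, so that $j\le3ut$. Then
$$
|\log p(t)+\theta ut|\le24\epsilon j+2Ku(j+1)+7\epsilon ut\le85\epsilon ut+2Ku.
$$
Divide by $ut$.
\end{proof}

\section{Escape rate for general holes: an approximation argument}\label{s.approx}

\begin{proof}[Proof of Theorem~\ref{m.main}]
Write $u_n=\mu(U_n)$ and $\theta_n=\theta_{U_n}(2\kappa_n)$.

(1) Let $\theta_n^V$ and $\theta_n^W$ be the corresponding numbers for $V_n$ and $W_n$. The measures of $V_n$ and $W_n$ are $(1+o(1))u_n$, and $p_{W_n}\le p_{U_n}\le p_{V_n}$. Theorem~\ref{m.unif} with $K=2\kappa_n$ gives, for large $n$ and uniformly in $t$,
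$$
\theta_n^V-o(1)-5\kappa_n/t\le L_{U_n}(t)\le\theta_n^W+o(1)+5\kappa_n/t.
$$
Letting $t\to\infty$, we see that $\theta_n^V\le\theta_n^W+o(1)$. On the other hand,
$$
W_n\cap\{\tau_{W_n}>K\}\subset(U_n\cap\{\tau_{U_n}>K\})\cup(W_n\setminus U_n),
$$
so $\theta_n^W\le\theta_n+o(1)$. In the same way $\theta_n\le\theta_n^V+o(1)$. The three numbers thus agree up to $o(1)$, and uniformly in $t$,
\begin{equation}\label{e.unif}
|L_{U_n}(t)-\theta_n|\le o(1)+5\kappa_n/t.
\end{equation}
This implies (1).

(2) For fixed $K$ and large $n$,
$$
\mu_{U_n}(K<\tau_{U_n}\le2\kappa_n)=\theta_{U_n}(K)-\theta_n\ge0.
$$
So $\limsup\theta_n\le\alpha_1$, and~\eqref{e.R} says that $\liminf\theta_n=\alpha_1$. By (1), both (a) and (c) are equivalent to $\theta_n\to\alpha_1$. Clearly (b) implies (a).

Suppose that $\theta_n\to\alpha_1$, and choose integers $t_n$ with $t_n/\kappa_n\to\infty$ and $t_nu_n\to0$. The range $t\ge t_n$ in (b) is covered by~\eqref{e.unif}. For $t\le t_n$, \eqref{e.kac} gives
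$$
L_{U_n}(t)=\frac1t\sum_{j<t}\theta_{U_n}(j)+O(t_nu_n).
$$
The average is non-increasing in $t$, and is at most $\theta_{U_n}(K)+K/t$ for every $K$. Therefore
$$
L_{U_n}(t_n)-o(1)\le L_{U_n}(t)\le\theta_{U_n}(K)+K/t+o(1).
$$
Let $\min\{n,t\}\to\infty$ and then $K\to\infty$ to obtain (b).

(3) Fix $g$ and drop the index $n$. Assume first that $\mu$ is right $\phi$-mixing. For $2g<j\le2\kappa$ put
$$
E_j=T^{-(2\kappa-j)}(U\cap\{\tau_U=j\}).
$$
On $E_j$, the last visit before time $2\kappa$ occurs at time $2\kappa-j$. So these sets are disjoint. They are all contained in $A\cap T^{-2\kappa}U$, where
$$
A=\bigcup_{2g<j\le2\kappa}T^{-(2\kappa-j)}U^{j-g}\in\sigma(\cA^{2\kappa-g}).
$$
For $i\ge\kappa$ we have $U^i\subset W$, so $\mu(U^i)\le2u$ when $n$ is large. One application of the mixing inequality now gives
\begin{equation}\label{e.inter}
\mu_U(2g<\tau_U\le2\kappa)\le\phi(g)+\mu(A)\le\phi(g)+\sum_{i>g}b_i+2(C+2)\kappa u.
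\end{equation}
Let $n\to\infty$ and then $g\to\infty$ to get~\eqref{e.R}.

In the left $\phi$-mixing case, $T^{-j}U\subset T^{-\kappa-g}B_j$, where $B_j=\tilde U^{j-g}$ if $j-g<\kappa$ and $B_j=T^{-(j-g-\kappa)}U$ otherwise. Apply the mixing inequality to $U$ and $\bigcup_{2g<j\le2\kappa}B_j$. This gives the same bound as~\eqref{e.inter}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{m.cor}]
(1) Choose $g$ with $\zeta=\max_{A\in\cA}\mu(A)+\phi(g)<1$. Looking only at every $(g+1)$st symbol, we see that every $j$-cylinder has measure at most $\zeta^{\lfloor j/(g+1)\rfloor}$. So the sequence is admissible with $\kappa_n=n$, and satisfies both versions of~\eqref{e.S}. Hence~\eqref{e.R} holds.

If $T^jx\ne x$, then $U_n\cap T^{-j}U_n=\emptyset$ for large $n$. If $T^jx=x$ and $n\ge j$, then $U_n\cap T^{-j}U_n=U_{n+j}$. Thus, for fixed $K$ and large $n$, we have $\theta_{U_n}(K)=1$ in the non-periodic case, and $\theta_{U_n}(K)=1-\mu(U_{n+m})/\mu(U_n)$ in the periodic case when $K\ge m$. Now use~\eqref{e.R} and Theorem~\ref{m.main}(1).

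(2) The sequence $b_j=\sup_n\mu(\partial_jU_n)$ is non-increasing and summable, so $jb_j\to0$. Choose $\eta_n\to0$ with $\eta_n\ge u_n^{1/2}$ and $\eta_n^2\ge\sup\{jb_j:j\ge u_n^{-1/2}\}$, and put $\kappa_n=\lceil\eta_n/u_n\rceil$. Then $\kappa_nu_n\to0$ and $b_{\kappa_n}\le\eta_nu_n$. So the sets $V_n=U_n\setminus\partial_{\kappa_n}U_n$ and $W_n=U_n\cup\partial_{\kappa_n}U_n$ show admissibility. Condition~\eqref{e.S} follows from $U_n^j\subset U_n\cup\partial_jU_n$.
\end{proof}

\section{Infinite escape rate under fast mixing}\label{s.inf}

We build processes that look independent on long windows and are finitely dependent with a range unrelated to the window, but in which long runs of zeros are impossible.

\subsection{A one-dependent process without long runs}
The idea of defining a one-dependent process by its run probabilities, some of which vanish, is due to Aaronson, Gilat, Keane and de Valk~\cite{AGKV}. We need a version that is almost independent.

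\begin{lemma}\label{l.one}
For each $N\ge2$ there is a stationary one-dependent $0$--$1$ process $Y$ with no $N$ consecutive zeros, in which any $N-1$ consecutive variables are independent with $\PP(Y_i=0)=\frac14$. Its cylinder probabilities satisfy
\begin{gather*}
P[y1]\ge\tfrac12P[y],\qquad P[1y]\ge\tfrac12P[y],\qquad P[yy']\le17P[y]P[y'],\\
\sum_{y,y'}\big|P[yy']-P[y]P[y']\big|\le\delta_N:=N2^{1-N},
\end{gather*}
where the sum is over the words of any two given lengths.
\end{lemma}

\begin{proof}
For finite $S\subset\ZZ$, let $\pi(S)=0$ if $S$ contains $N$ consecutive integers, and $\pi(S)=4^{-|S|}$ otherwise. Prescribing $P(Y=0\text{ on }S)=\pi(S)$ defines a consistent family of signed measures of mass one. The family is invariant under translation and reflection, and factorizes over sets at distance at least two. If $y$ is a word of length $n$ with zero set $Z$, then
\begin{equation}\label{e.ie}
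P[y]=\sum_{Z\subset S\subset[1,n]}(-1)^{|S\setminus Z|}\pi(S).
\end{equation}
This vanishes if $y$ has $N$ consecutive zeros. Call all other words \emph{legal}. We first show that $P[y]>0$ for legal $y$.

Put $Q(y)=4^{|Z|}P[y]$. List the positions of the ones in $y$, followed by $0$, as $i_0>i_1>\cdots$. Let $y^h=y_1\cdots y_{i_h-1}$, which is empty if $i_h\le1$. Grouping the terms of~\eqref{e.ie} by the largest element of $[0,n]\setminus S$ gives
$$
Q(y)=\sum_{h:\,n-i_h<N}(-\tfrac14)^hQ(y^h).
$$
We claim that $0<\frac12Q(y^0)\le Q(y)\le Q(y^0)$ for legal $y$. This is trivial for the empty word. By induction on the length, and since $(y^h)^0=y^{h+1}$, we have $0<Q(y^{h+1})\le2Q(y^h)$. So the terms of the alternating sum decrease in size by a factor of at least two, and the term $h=0$ is present. The claim follows. Applied to the word $y1$ it gives $P[y1]\ge\frac12P[y]$, and reflection gives the bound for $P[1y]$.

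Define $G_i(y)=4^{-i}P[y^h]$ if $i=n-i_h$ for some $h$, and $G_i(y)=0$ otherwise. For legal $y$,
$$
\sum_iG_i(y)=4^{-|Z|}\sum_h4^{-h}Q(y^h)\le2\cdot4^{-|Z|}Q(y^0)\le4P[y].
$$
Also $\sum_yG_i(y)\le4^{-i}2^i=2^{-i}$, since the last $i$ symbols of $y$ are free. Let $G'_j$ be the mirror image of $G_j$.

The expansions~\eqref{e.ie} of $P[yy']$ and of $P[y]P[y']$ differ only in those $S$ whose two runs adjacent to the junction have lengths $i,j<N$ with $i+j\ge N$. Summing over the rest of $S$, we obtain
$$
\big|P[yy']-P[y]P[y']\big|\le\sum_{i,j\ge1,\ i+j\ge N}G_i(y)G'_j(y').
$$
For legal $y,y'$ this is at most $16P[y]P[y']$. Its sum over all $y,y'$ is at most $\sum_{m\ge N}(m-1)2^{-m}=\delta_N$.
\end{proof}

\subsection{Making the visits rare}

\begin{proposition}\label{p.rare}
For each $\lambda\in(0,1)$ there is $R$ with the following property. For all $\eta>0$ and $M\ge1$ there is a stationary $0$--$1$ process $X$ such that
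\begin{enumerate}[label=(\alph*)]
\item $\beta(k)=\cor(k)=0$ for $k\ge R$;
\item $\beta(0)\le\eta$ and $\cor(0)\le\eta$;
\item any $M$ consecutive variables are independent, with $\PP(X_i=1)=\lambda$;
\item the runs of zeros have bounded length.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $g\ge2$ with $(1-\lambda)^g\le\frac14$, and take $\omega$ and $k_0$ from Theorem~\ref{t.HL}. The points of $\omega$ are the left endpoints of a partition of $\ZZ$ into \emph{blocks} of length $g$ or $g+1$.

On a block, let $B$ be the Bernoulli$(\lambda)$ product measure, let $\nu_1$ be $B$ conditioned on containing a one, and let $\nu_0=4B-3\nu_1$. Since $\nu_1\le\frac43B$, this is a probability measure, and $\frac14\nu_0+\frac34\nu_1=B$.

Label the successive blocks by an independent copy of the process $Y$ of Lemma~\ref{l.one}, with $N$ large. Given $\omega$ and the labels, fill the blocks independently, using $\nu_i$ for label $i$. Call the result $X$, and let $P_\omega$ be its law given $\omega$. As $Y$ is stationary, $P_\omega$ does not depend on where the numbering of the blocks starts. So $X$ is stationary, and the $P_\omega$-law of $X$ on an interval depends only on the blocks that meet the interval.

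Any $N-1$ consecutive blocks are filled according to the Bernoulli measure, which gives (c) for $N>M$. Any $N$ consecutive blocks contain a one, which gives (d).

Put $R=k_0+2g+2$. The interval $[1,R]$ contains a whole block, so $(X_i)_{i\le0}$ and $(X_i)_{i>R}$ are independent under $P_\omega$. Their conditional laws depend only on $\omega\cap(-\infty,g+1]$ and $\omega\cap[R-g,\infty)$ respectively, and these are independent. This proves (a).

For (b), let $P_\omega^-$ and $P_\omega^+$ be the marginals of $P_\omega$ on $(-\infty,0]$ and $[1,\infty)$. We claim that
\begin{equation}\label{e.dens}
P_\omega\le C_\lambda\,P_\omega^-\otimes P_\omega^+,\qquad\|P_\omega-P_\omega^-\otimes P_\omega^+\|\le6\delta_N,
\end{equation}
with $C_\lambda=(34/\lambda)^2$. If $0$ and $1$ are in different blocks, this is immediate from Lemma~\ref{l.one}.

Otherwise let $J$ be their common block. Define $\tilde P_\omega$ like $P_\omega$, but with the labels to the left of $J$, the label of $J$, and the labels to the right of $J$ made independent. Lemma~\ref{l.one} gives $P_\omega\le17^2\tilde P_\omega$ and $\|P_\omega-\tilde P_\omega\|\le2\delta_N$. Under $\tilde P_\omega$ the block $J$ is filled according to $B$, so $\tilde P_\omega=\tilde P_\omega^-\otimes\tilde P_\omega^+$. This gives the second part of~\eqref{e.dens}. Given the labels on one side of $J$, the label of $J$ is $1$ with probability at least $\frac12$. Also, the marginal of $\nu_1$ on a proper subset of $J$ is at least $\lambda$ times that of $B$. Hence $P_\omega^\pm\ge\frac\lambda2\tilde P_\omega^\pm$, which gives the first part.

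Next put $l=g+k_0+1$. Let $\omega'$ be a copy of $\omega$ that agrees with it on $(-\infty,-l]$ and is conditionally independent of it given this restriction. Then $\omega'$ is independent of $\omega\cap[-g,\infty)$, and the latter determines $P_\omega^+$. Therefore $\EE[P_{\omega'}^-\otimes P_\omega^+]$ is the product of the laws of the past and the future of $X$.

Let $z$ be the last point of $\omega$ in $(-\infty,-l]$, and take $N>l+g+1$. Splitting the labels at $z$ shows that both $P_\omega^-$ and $P_{\omega'}^-$ are within $\delta_N$ of one measure: the product of their common marginal on $(-\infty,z)$ with the Bernoulli measure on $[z,0]$. Thus $\|P_\omega^--P_{\omega'}^-\|\le2\delta_N$. Together with~\eqref{e.dens}, this gives $\beta(0)\le4\delta_N$.

Finally let $f$ and $h$ be functions of the past and of the future, with $\EE f^2=\EE h^2=1$. By~\eqref{e.dens}, the density of $P_\omega$ with respect to $P_\omega^-\otimes P_\omega^+$ is within $\sqrt{6C_\lambda\delta_N}$ of $1$ in $L^2$. The Cauchy--Schwarz inequality gives
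\begin{align*}
|P_\omega(fh)-P_\omega^-(f)P_\omega^+(h)|^2&\le6C_\lambda\delta_N\,P_\omega^-(f^2)P_\omega^+(h^2),\\
|P_\omega^-(f)-P_{\omega'}^-(f)|^2&\le2\delta_N\big(P_\omega^-(f^2)+P_{\omega'}^-(f^2)\big).
\end{align*}
Since $\EE f\,\EE h=\EE[P_{\omega'}^-(f)P_\omega^+(h)]$, averaging yields $\cor(0)\le\sqrt{6C_\lambda\delta_N}+2\sqrt{\delta_N}$. So (b) holds for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.infinite}]
For $m\ge1$ let $R_m$ be given by Proposition~\ref{p.rare} for $\lambda=2^{-m}$. Take independent processes $X^{(m)}$ as in that proposition, with $\eta=2^{-m}\min_{k\le R_m}\epsilon_k$ and $M=4^m$. Both coefficients of $X^{(m)}$ at lag $k$ are at most $2^{-m}\epsilon_k$. Put
\begin{equation}\label{e.max}
X_i=\max\{m:X_i^{(m)}=1\},\qquad U_n=\{X_0\ge n\},
\end{equation}
with $\max\emptyset=0$. The maximum is almost surely finite. We take the alphabet $\{0,1,\dots,\infty\}$, so that the shift space is compact. By the product rules of Section~\ref{s.prel}, $X$ has $\beta(k)\le\epsilon_k$ and $\cor(k)\le\epsilon_k$.

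The $U_n$ are unions of $1$-cylinders with $2^{-n}\le\mu(U_n)\le2^{1-n}$. So they form a good neighborhood system with $\kappa_n=n$. By (c), $\theta_{U_n}(K)=(1-\mu(U_n))^K$ for $K<4^n$, so the system is cluster free. By (d) for $X^{(n)}$, the time $\tau_{U_n}$ is essentially bounded.
\end{proof}

\section{Survival probabilities under $\alpha$-mixing}\label{s.alpha}

\subsection{The upper bound}
We use near subadditivity, in the spirit of~\cite{dBE,BD}.

\begin{proof}[Proof of Theorem~\ref{m.alpha}(1)]
The system is ergodic on $\cF$, so $p(t)\to0$. For $x>0$ put
$$
f(x)=\kappa+\min\{t:p(t)\le\tfrac12e^{-x}\},\qquad G(x)=\#\{k\ge0:a(k)<x+\log4\}.
$$
Then $\alpha(G(x))\le\frac14e^{-x}$. Since $p(t+s+\kappa+k)\le p(t)p(s)+\alpha(k)$, we have
$$
f(x+y)\le f(x)+f(y)+G(x+y).
$$

Fix $L\ge1$ and an integer $m\ge1$. Starting from $m$ pieces of size $L$, merge them in pairs, round by round. Round $i$ takes place only if $2^{i-1}<m$. It involves at most $2^{1-i}m$ mergers, each producing a piece of size at most $2^iL$. An integer $k$ is counted by $G(2^iL)$ only if $2^i(L+1)>a(k)$, and the sum of $2^{1-i}$ over such $i$ is at most $4(L+1)/a(k)$. Hence
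\begin{equation}\label{e.sub}
f(mL)\le m\Big(f(L)+4(L+1)\sum_{k:\,a(k)<2m(L+1)}\frac1{a(k)}\Big).
\end{equation}

Take $L=1$ and $m=\lfloor ct/H(t)\rfloor$ with $c\le\frac14$. As $t/H(t)\le a(t)$, the sum in~\eqref{e.sub} is at most $H(t)$. So $f(m)\le t$ if $c$ is small, and then $p(t)\le e^{-m}$. Since $t/H(t)\to\infty$, the first assertion follows.

If $H(\infty)<\infty$, letting $m\to\infty$ in~\eqref{e.sub} gives
$$
\lrho(U)\ge\frac L{f(L)+4(L+1)H(\infty)}.
$$
For the second assertion it is enough to consider a subsequence along which $\theta_{U_n}(K_n)\to\theta>0$. By~\eqref{e.ent}, $p_{U_n}(\lceil x/\mu(U_n)\rceil)\to e^{-\theta x}$ for each $x>0$. Hence the function $f_n$ associated with $U_n$ satisfies $\mu(U_n)f_n(L)\to(L+\log2)/\theta$. It follows that $\liminf\lrho(U_n)/\mu(U_n)\ge\theta L/(L+\log2)$. Let $L\to\infty$.
\end{proof}

\subsection{The construction}
We now prove Theorem~\ref{m.alpha}(2). After multiplying $a$ by a constant at least one, we may assume that $a(k)\ge2k$.

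We work with formal series in two noncommuting variables $\zero$ and $\one$. A homogeneous polynomial of degree $n$ is a signed measure on $\{0,1\}^n$, and multiplication is the product of measures. Put $\nu=\frac12(\zero+\one)$. Our process will come from the series
\begin{equation}\label{e.P}
P=\Big(1-\nu-\sum_{j\ge1}m_j\Big)^{-1},\qquad m_j=c_j\,\zero\,(\zero^{g_j}-\pi_j)^{r_j},
\end{equation}
where $\pi_j$ is a probability measure on words of length $g_j$. The term $m_j$ adds weight to a long run of zeros. It vanishes when any one of its $r_j$ factors is summed out, so it is invisible across gaps of length $2g_j$. The difficulty is to keep the coefficients of $P$ nonnegative.

\subsubsection*{Parameters}
Let $\lambda_0=\log4$, and for $j\ge1$ put
\begin{gather*}
g_j=16^{j+1},\qquad\eta_j=\frac1{8g_j},\qquad x_j=\lambda_{j-1}g_j,\qquad r_j=\Big\lceil\frac{8a(2g_j)}{x_j}\Big\rceil,\\
\ell_j=r_jg_j+1,\qquad\lambda_j=\lambda_{j-1}\Big(1-\frac{g_j}{2\ell_j}\Big),\qquad c_j=e^{-\lambda_j\ell_j}=e^{-\lambda_{j-1}\ell_j+x_j/2}.
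\end{gather*}
For $j\ge0$ put $D_j=\frac12\sum_{1\le i\le j}x_i$ and $\gamma_j=2\sum_{i>j}\eta_i=4/(15g_{j+1})$. We have $x_1=256\log4$ and $x_{j+1}\ge8x_j$. It follows that
\begin{equation}\label{e.par}
D_{j-1}\le x_j/14,\qquad\log(2/\eta_j)=\log(16g_j)\le x_j/8.
\end{equation}

\begin{lemma}\label{l.pos}
The measures $\pi_j$ can be chosen so that the homogeneous part $P_n$ of degree $n$ of~\eqref{e.P} is a probability measure for each $n$, and
$$
P_n\ge e^{-\lambda_jt-D_j}\,\zero^tP_{n-t}\qquad\text{for all }j\ge0\text{ and }0\le t\le n.
$$
\end{lemma}

\begin{proof}
We express $P$ as a sum of nonnegative terms. A \emph{tile} $\sigma$ is an abstract letter with a \emph{value} $[\sigma]$, which is a homogeneous polynomial with nonnegative coefficients. Its degree is the \emph{length} of the tile. A \emph{string} is a finite sequence of tiles. Values multiply and lengths add along a string, and the value of a set of strings is the sum of their values.

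There are two tiles of level $0$, and four tiles $s_j,e_j,z_j,y_j$ of each level $j\ge1$, with
$$
[z_0]=\tfrac14\zero,\quad[y_0]=\tfrac12\one+(\tfrac14-\gamma_0)\zero,\quad[s_j]=[e_j]=\eta_j\zero,\quad[z_j]=c_j\zero^{\ell_j}.
$$
The tile $y_j$ has length $\ell_j$, and its value will be chosen below.

Let $v_0(t)=z_0^t$. Let $v_j(t)$ consist of as many tiles $z_j$ as fit in length $t$, followed by $v_{j-1}(t')$, where $t'<\ell_j$ is the remaining length. Since $(\lambda_{j-1}-\lambda_j)\ell_j=x_j/2$, induction gives
\begin{equation}\label{e.v}
[v_j(t)]\ge e^{-\lambda_jt-D_j}\zero^t.
\end{equation}

We define inductively $\pi_j$, $[y_j]$, and a set $F_j$ of \emph{forbidden} strings of length $\ell_j$, made of tiles of level at most $j$. They will satisfy:
\begin{enumerate}[label=(\roman*)]
\item $[z_j]+[y_j]-[F_j]=m_j$;
\item every string in $F_j$ begins with $s_j$ and contains no other $s_j$;
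\item within any string, distinct occurrences of forbidden strings are disjoint.
\end{enumerate}
A string is \emph{allowed} if it contains no forbidden string as a consecutive substring.

Suppose that this has been done for all levels below $j$. Let $\Sigma$ be the sum of the tiles of these levels, and $F$ the sum of their forbidden strings. In the expansion of $(1-\Sigma+F)^{-1}$, a string is counted once for each family of disjoint forbidden occurrences in it, with sign given by the size of the family. By (iii), its total coefficient is $1$ if it is allowed and $0$ otherwise. (This is the overlap-free case of the cluster method of Goulden and Jackson~\cite{GJ}.) Taking values and using (i), we find that the allowed strings of tiles of level below $j$ have total value
\begin{equation}\label{e.Q}
\Big(1-\nu+\gamma_{j-1}\zero-\sum_{i<j}m_i\Big)^{-1}.
\end{equation}
Each $m_i$ has mass zero, so the part of degree $n$ of this series has mass $(1-\gamma_{j-1})^n$. Let $\mathcal W_j$ be the set of these allowed strings that have length $g_j-1$. Its value has mass $b=(1-\gamma_{j-1})^{g_j-1}\ge\frac12$. Define
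$$
\pi_j=b^{-1}[\mathcal W_j]\,\zero.
$$

Write $g=g_j$, $r=r_j$ and $v=v_{j-1}$. Consider tuples $\bn=(n_0,\dots,n_i)$ of nonnegative integers with $i\ge1$ and $n_0+\dots+n_i=r-i$. Then
$$
m_j=c_j\zero^{\ell_j}+c_j\sum_{\bn}(-1)^i\Pi_{\bn},\qquad\Pi_{\bn}=\zero\,\zero^{n_0g}\,\pi_j\,\zero^{n_1g}\cdots\pi_j\,\zero^{n_ig}.
$$
Let $F_j$ consist of all strings
$$
s_j\;v(n_0g)\;w_1e_j\;v(n_1g)\cdots w_ie_j\;v(n_ig),\qquad w_1,\dots,w_i\in\mathcal W_j,
$$
as $\bn$ varies. The positions of the tiles $e_j$ determine $\bn$ and the $w_h$, so these strings are distinct. Those with a given $\bn$ have total value $\xi_{\bn}\Pi_{\bn}$ for some number $\xi_{\bn}$. By~\eqref{e.v} and~\eqref{e.par},
\begin{align*}
\xi_{\bn}&\ge(\eta_j/2)^{i+1}\exp\big(-\lambda_{j-1}(r-i)g-(i+1)D_{j-1}\big)\\
&\ge\exp\big(-\lambda_{j-1}\ell_j+ix_j-(i+1)x_j/4\big)\ge c_j.
\end{align*}
Hence $[y_j]:=\sum_{\bn}(\xi_{\bn}+(-1)^ic_j)\Pi_{\bn}$ has nonnegative coefficients, and (i) holds. Property (ii) is clear.

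We check (iii). Two overlapping occurrences from $F_j$ start at the same place by (ii). They have the same length, so they coincide. Now suppose that $f\in F_j$ overlaps $f'\in F_{j'}$ with $j'<j$. The string $f'$ contains neither $s_j$ nor $e_j$, so it starts inside $f$. Its first tile $s_{j'}$ must lie in some $w_h$, and it must end before the following $e_j$. So $f'$ is a substring of $w_h$, which is impossible because $w_h$ is allowed. This completes the induction.

Let $j\to\infty$ in~\eqref{e.Q}. The coefficients increase to those of $P$, since $\gamma_j\to0$ and $\ell_j\to\infty$. So $P$ is the value of the set of all allowed strings, and each $P_n$ is nonnegative with mass one. If $w$ is allowed then so is $v_j(t)w$, by (ii). The stated inequality now follows from~\eqref{e.v}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.alpha}(2)]
We have $c_j\le e^{-x_jr_j/2}$, and $\ell_j2^{r_j}\le(4g_j)^{r_j}\le e^{x_jr_j/4}$ by~\eqref{e.par}. So $\ell_j\|m_j\|\le e^{-x_jr_j/4}\le e^{-2a(2g_j)}$, and
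\begin{equation}\label{e.E}
E(k):=\sum_{j:\,g_j>k}\ell_j\|m_j\|\le e^{-a(2k+2)}\sum_je^{-4g_j}\le\tfrac14e^{-a(2k+2)}.
\end{equation}

\emph{The stationary limit.} For an interval $I$ of $n$ integers, let $P_I$ be $P_n$ placed on $I$. Call an interval of length $\ell_j$ carrying the measure $m_j$ a \emph{polymer}. By~\eqref{e.P}, $P_I$ is the sum, over all families of disjoint polymers in $I$, of the product of their measures with $\nu$ at the remaining sites.

Consider the marginal of $P_I$ on a fixed finite interval $J$. A family containing a polymer that misses $J$ contributes zero, because $m_j$ has mass zero. The norms of the other terms have sum at most $\exp(|J|E(0))$, uniformly in $I$. So the marginals converge as $I\uparrow\ZZ$, and the limits define a shift invariant probability measure $\mu$. Its one-site marginal is within $E(0)\le\frac14$ of $\nu$, so $\mu[1]>0$.

\emph{Mixing.} Split $I$ into $I^-$ and $I^+$ between $0$ and $1$. The difference $P_I-P_{I^-}\otimes P_{I^+}$ is a sum over the polymers containing both $0$ and $1$. Each contributes a term $P_{I'}\otimes m_j\otimes P_{I''}$, of norm $\|m_j\|$, and there are at most $\ell_j$ of them for each $j$. In such a polymer the site $1$ belongs to one of the factors $\zero^{g_j}-\pi_j$, and this factor is supported in $(-g_j,g_j]$. If $g_j\le k$, the term therefore vanishes when the coordinates in $(-k,k]$ are summed out. We conclude that
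\begin{equation}\label{e.cut}
\|P_I-P_{I^-}\otimes P_{I^+}\|\le E(k)\quad\text{on the coordinates outside }(-k,k].
\end{equation}
Letting $I\uparrow\ZZ$ gives $\beta(2k+1)\le\beta(2k)\le\frac32E(k)\le e^{-a(2k+2)}$. This is the required bound.

\emph{Runs of zeros.} Apply~\eqref{e.cut} with $k=t$ to the event that all coordinates in $(t,2t]$ vanish. By Lemma~\ref{l.pos}, for $U=[1]$ and every $j$,
$$
p_U(t)\ge e^{-2\lambda_jt-D_j}-E(t).
$$
Choose $j$ with $g_{j+1}\le t<g_{j+2}$. By~\eqref{e.par}, $D_j\le\lambda_jt/14$. So $2\lambda_jt+D_j\le4t$, while $E(t)\le\frac14e^{-4t}$. Hence
\begin{equation}\label{e.low}
p_U(t)\ge\tfrac12e^{-3\lambda_jt}.
\end{equation}

It remains to estimate $\lambda_j$. Since $x_i\le2a(2g_i)$, we have $r_i\le10a(2g_i)/x_i$. As $\ell_i\le2r_ig_i$,
$$
\frac1{\lambda_i}-\frac1{\lambda_{i-1}}\ge\frac1{4r_i\lambda_{i-1}}\ge\frac{g_i}{40\,a(2g_i)}\ge\frac1{1200}\sum_{2g_i\le k<2g_{i+1}}\frac1{a(k)}.
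$$
Sum over $i\le j$. The terms of $H(t)$ with $k<2g_1$ or $2g_{j+1}\le k\le t$ have bounded sum, because $a(k)\ge2k$ and $t<16g_{j+1}$. Since $\lambda_j\le\log4$, we obtain $H(t)\le C/\lambda_j$. Insert this in~\eqref{e.low} and recall that $t/H(t)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.alpha}(3)]
By Cauchy condensation $\sum_j2^j/a(2^j)=\infty$, and so $\sum_j\min\{2^j/a(2^j),1\}=\infty$. We may therefore replace $a(k)$ by $\max\{a(k),k\}$ and keep $H(\infty)=\infty$. Part (2) then gives a measure with $\rho([1])=0$.

Take its product with the fair coin measure, which does not increase $\beta$, and put $U_n=[1]\times[10^{n-1}]$. By monotonicity of the escape rate, $\rho(U_n)=0$. The measure of $U_n$ is a constant times $2^{-n}$, and $\mu(U_n^j)\le2^{-j}$ for $j<n$. So this is a good neighborhood system. The word $10^{n-1}$ cannot overlap itself, so $\mu_{U_n}(\tau_{U_n}\le K)\le K2^{-n}$, and the system is cluster free.
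\end{proof}

\section{Examples}\label{s.ex}

The three examples below prove Theorem~\ref{m.holes}. In the first two, $\mu$ is the fair coin measure, so that $\phi\equiv0$.

\subsection{The exponent $q'=1$}
Let $m$ be large and $A=[10^{m-1}]$. Under $\mu_A$, the gaps between successive visits to $A$ are independent, identically distributed and at least $m$. Lemma~\ref{l.short} with $K=m$ shows that $w_m=\mu_A(\tau_A\le2^m)\to1-1/e$. So we may assume that $\frac12\le w_m\le\frac23$.

Let $B$ be the set of points of $A$ whose first $m$ gaps are all at most $2^m$. Then $B\in\sigma(\cA^\kappa)$ with $\kappa=m2^m+m$, and $4^{-m}\le\mu(B)\le3^{-m}$. Put $U=B\cup[10^{\kappa-1}]$. The added cylinder has measure $o(\mu(B))$. Let $U_n$ and $\kappa_n$ be these objects for $m=m_n$, where $m_1$ is large and $m_{n+1}=\kappa_n$. The sets $U_n$ are nested and shrink to the point $10^\infty$. There are no returns before time $m_n$, so $\alpha_1=1$. Since $3^{3/4}>2$, (G1) holds with $\varepsilon=\frac34$.

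For $j\le m$ we have $\mu(B^j)=2^{-j}$. For $m<j<\kappa$ put $i=\lfloor(j-m)/2^m\rfloor$. The first $j$ symbols decide whether the first $i$ gaps are at most $2^m$. Hence
$$
j\,\mu(B^j)\le(i+2)2^m\cdot2^{-m}(2/3)^i\le C.
$$
The added cylinder contributes at most $2^{-j}$ to $\mu(U^j)$, so (G2) holds with $q'=1$.

Given $B$, the $(m+1)$st gap is at most $2^m$ with probability $w_m$. In that case the next visit to $A$ is a visit to $B$. So $\theta_{U_n}(2\kappa_n)\le1/e+o(1)$, and Theorem~\ref{m.main}(1) gives Theorem~\ref{m.holes}(1).

\subsection{Holes of length comparable to the Kac time}
We may assume that $c<\frac12$. Let $m$ be large and $\kappa=\lfloor c2^m\rfloor$. Let $B$ be the union of the $\kappa$-cylinders whose word begins with $0^m1$, ends with $1$, and contains no other occurrence of $0^m$. By a union bound, $u=\mu(B)$ satisfies $2^{-m-3}\le u\le2^{-m-2}$.

No two of these words can overlap, so~\eqref{e.kac} becomes
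$$
p_B(t)-p_B(t+1)=u\,p_B(t-\kappa+1).
$$
This first gives $p_B(t+1)\le(1-u)p_B(t)$. Hence $p_B(t-\kappa+1)\ge(1+(\kappa-1)u)p_B(t)$ for $t\ge\kappa$. Substituting back, we get $\lrho(B)\ge u(1+(\kappa-1)u)$.

Let $U_n=B\cup[0^\kappa]$ for $m=m_n$, again with $m_{n+1}=\kappa_n$. These sets are nested, $\kappa_n\mu(U_n)\le c$, and $\mu(U_n^j)\le2^{-j}+8\mu(U_n)$. For $K<\kappa_n$ we have $\mu(U_n\cap\{\tau_{U_n}\le K\})\le(K+1)2^{-\kappa_n}=o(\mu(U_n))$ when $K$ is fixed, so $\alpha_1=1$. On the other hand, $\liminf\lrho(U_n)/\mu(U_n)\ge1+c/8$. This proves Theorem~\ref{m.holes}(2).

\subsection{Oscillating escape rates}\label{s.osc}
Fix $\chi_1,\chi_2,\ldots\in\{0,1\}$ whose averages $\bar\chi_t$ have lower limit $0$ and upper limit $1$. For $0<\lambda,\delta\le\frac12$, consider the stationary renewal process in which the hazard rate at age $j$ is $\lambda(1+\delta\chi_j)$.

Run two copies from arbitrary ages, using the same uniform random variables. At each step they renew together with probability at least $\lambda$, after which they agree forever. They differ at that step with probability at most $\lambda\delta$. Hence
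$$
\phi(k)\le\sum_{j\ge k}(1-\lambda)^j\lambda\delta=\delta(1-\lambda)^k.
$$
This holds in both directions, since stationary renewal processes are reversible.

For the hole consisting of the renewals, $\theta(t)=\prod_{j\le t}(1-\lambda-\lambda\delta\chi_j)$ and $\lambda\le u\le\lambda(1+\delta)$. By~\eqref{e.kac}, $p(t)=u\sum_{j\ge t}\theta(j)$, and this is within a factor $1+\delta$ of $\theta(t)$. Thus
\begin{equation}\label{e.osc}
\Big|-\log p(t)+t\log(1-\lambda)-t\bar\chi_t\log\frac{1-\lambda}{1-\lambda-\lambda\delta}\Big|\le\delta.
\end{equation}

Take independent such processes $X^{(m)}$, $m\ge1$, with $\lambda=2^{-m}$ and $\delta=4^{-m}$, and define $X$ and $U_n$ by~\eqref{e.max}. Then $\phi(k)\le\sum_m4^{-m}e^{-k2^{-m}}=O(k^{-2})$. Given the past, a visit to $U_n$ has probability at most $2^{2-n}$. So $\{U_n\}$ is a good neighborhood system with $\kappa_n=n$ and $\alpha_1=1$. Summing~\eqref{e.osc} over $m\ge n$ gives
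$$
-\frac1t\log p_{U_n}(t)=d_n+d_n'\bar\chi_t+O(1/t)
$$
with constants $d_n,d_n'>0$. Hence $\lrho(U_n)<\urho(U_n)$, which proves Theorem~\ref{m.holes}(3).

\begin{remark}\label{r.order}
For a single renewal process as above, $\phi(0)\le\delta$, and $(\urho-\lrho)/u\ge\delta/(1+\delta)$ however small $\lambda$ is. For an independent process and a $1$-cylinder, $L_U(t)=1+O(u)$ while $\theta_U(K)=(1-u)^K$. So the linear dependence on $\phi(K-\kappa)$ and on $K\mu(U)$ in Theorem~\ref{m.unif} cannot be improved.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps, \emph{Stoch. Dyn.} 1 (2001), 193--237.

\bibitem{AGKV} J. Aaronson, D. Gilat, M. Keane and V. de Valk, An algebraic construction of a class of one-dependent processes, \emph{Ann. Probab.} 17 (1989), 128--143.

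\bibitem{AAG} M. Abadi, V. Amorim and S. Gallo, Potential well in Poincar\'e recurrence, arXiv:2101.12381.

\bibitem{AV} M. Abadi and N. Vergne, Sharp error terms for return time statistics under mixing conditions, arXiv:0812.1016.

\bibitem{Br} R. C. Bradley, Basic properties of strong mixing conditions. A survey and some open questions, \emph{Probab. Surv.} 2 (2005), 107--144.

\bibitem{dBE} N. G. de Bruijn and P. Erd\H os, Some linear and some quadratic recursion formulas II, \emph{Indag. Math.} 14 (1952), 152--163.

\bibitem{BDT} H. Bruin, M. F. Demers and M. Todd, Hitting and escaping statistics: mixing, targets and holes, \emph{Adv. Math.} 328 (2018), 1263--1298.

\bibitem{BD} W. Bryc and A. Dembo, Large deviations and strong mixing, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996), 549--569.

\bibitem{DHY} C. Davis, N. Haydn and F. Yang, Escape rate and conditional escape rate from a probabilistic point of view, arXiv:2006.06112.

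\bibitem{EL} P. Erd\H os and L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{FP} A. Ferguson and M. Pollicott, Escape rates for Gibbs measures, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 961--988.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc.} (2) 20 (1979), 567--576.

\bibitem{HY} N. Haydn and F. Yang, Local escape rates for $\phi$-mixing dynamical systems, arXiv:1806.07148.

\bibitem{HL} A. E. Holroyd and T. M. Liggett, Finitely dependent coloring, \emph{Forum Math. Pi} 4 (2016), e9; arXiv:1403.2448.

\bibitem{KL} G. Keller and C. Liverani, Rare events, escape rates and quasistationarity: some exact formulae, \emph{J. Stat. Phys.} 135 (2009), 519--534.

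\bibitem{MPR} F. Merlev\`ede, M. Peligrad and E. Rio, Bernstein inequality and moderate deviations under strong mixing conditions, arXiv:1202.4777.

\bibitem{OB} G. L. O'Brien, Extreme values for stationary and Markov sequences, \emph{Ann. Probab.} 15 (1987), 281--291.

\bibitem{Sh} S. Shaabanian, Hitting statistics for $\phi$-mixing dynamical systems, arXiv:2411.09633.

\end{thebibliography}

\end{document}
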